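\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\newcommand\bP{\mathbb{P}}
\newcommand\fh{\mathfrak{h}}
\newcommand\sO{\mathscr{O}}
\newcommand\sM{\mathscr{M}}
\newcommand\sN{\mathscr{N}}
\newcommand\HH{\mathrm{H}}
\newcommand\pd{\partial}
\newcommand\bpd{\bar{\partial}}
\newcommand\im{\mathrm{Im}\,}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
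\newcommand\co{\colon\thinspace}

\begin{document}

\title[Vector fields on $\pd\bpd$-manifolds]{Holomorphic vector fields on $\pd\bpd$-manifolds: isolated zeros and odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fixed point theorems of Frankel and of Carrell--Lieberman do not extend from compact K\"ahler manifolds to manifolds satisfying the $\pd\bpd$-lemma. For every $k\ge 0$, we construct a compact complex threefold satisfying the $\pd\bpd$-lemma, with $h^{2,1}=k$, on which $\Cx^{\by}$ acts holomorphically with exactly eight fixed points. No such examples exist in lower dimension when $k>0$. It follows that Blanchard's theorem on fibre bundles does not extend either. By contrast, Carrell's theorem on actions of compact complex tori is a consequence of the $\pd\bpd$-lemma alone.
\end{abstract}

\maketitle

\section*{Introduction}

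The purpose of this paper is to decide whether the zeros of a holomorphic vector field control the cohomology of every compact complex manifold admitting a Hodge decomposition, as they do for K\"ahler manifolds.

In \cite{Fra}, Frankel showed that if a circle acts holomorphically on a compact connected K\"ahler manifold $X$, with at least one fixed point, then $X$ and the fixed locus have the same total Betti number. In particular, if the fixed points are isolated then $X$ has no odd cohomology. In \cite{CL}, Carrell and Lieberman proved that for any holomorphic vector field on $X$ whose zero set is non-empty of dimension $r$, we have
\[
h^{p,q}(X)=0 \quad\text{whenever}\quad |p-q|>r.
\]
These results were refined by Carrell--Sommese \cite{CS} and by Fujiki \cite{Fuj1,Fuj2}, whose theory of meromorphic actions also applies to manifolds bimeromorphic to K\"ahler ones. Some hypothesis is needed, as Hopf surfaces already violate Frankel's equality.

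Many consequences of a K\"ahler metric, such as the Hodge decomposition and formality, depend only on the $\pd\bpd$-lemma (\cite{DGMS}). The proofs of the theorems above use more: a moment map in one case, and the hard Lefschetz theorem in the other. This leaves the question of whether the $\pd\bpd$-lemma is enough. We do not know of a place where the question is stated as a formal conjecture, and we know of no earlier answer. Two questions of the same kind have been answered recently: Liu and Rao \cite{LR} showed that the $\pd\bpd$-lemma is not inherited by submanifolds or blow-ups, and Hu and Zhang \cite{HZ} showed that it does not force numerically flat bundles to be flat. The symplectic counterpart of our question, on circle actions with isolated fixed points, was answered by Tolman in \cite{Tol}.

Our answer (Theorem \ref{main}) is that both theorems fail, even for isolated zeros, and in the lowest possible dimension. There are $\pd\bpd$-threefolds $X_k$ with Hodge numbers
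\[
h^{1,1}=h^{2,2}=3+k,\qquad h^{2,1}=h^{1,2}=k,
\]
on which $\Cx^{\by}$ acts with exactly eight fixed points. Thus the number of zeros does not even bound the Betti numbers. In Corollary \ref{bundle}, we deduce that a holomorphic bundle over $\bP^1$, whose fibre is a $\pd\bpd$-manifold with $b_1=0$, can have $b_3=1$.

The threefold $X_0$ is an equivariant compactification of $W\backslash\PGL_2(\Cx)$, for $W$ the group generated by reflections in the sides of a hyperbolic triangle. Compactifications of this kind, and their relation with Halphen's equations, are due to Guillot \cite{Gui}. The new point is the calculation of Dolbeault cohomology, showing that $X_0$ satisfies the $\pd\bpd$-lemma. Closed geodesics then give orbits of $\Cx^{\by}$ which are elliptic curves, and blowing these up creates odd cohomology without creating fixed points. The idea of obtaining a $\pd\bpd$-manifold by resolving a finite quotient of a manifold without that property comes from \cite{ASTT}.

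\subsection*{Structure of the paper}

Section \ref{ddbarsn} recalls the facts we need about the $\pd\bpd$-lemma. It also contains a positive result (Proposition \ref{bounded}): on a $\pd\bpd$-manifold, a non-zero vector field whose complex flow is relatively compact is detected by a holomorphic $1$-form.

In Section \ref{trianglesn}, we construct $X_0$ from the twistor space of $\Sigma\by S^2$, for a hyperbolic surface $\Sigma$. The key calculation is Proposition \ref{invariants}, and the properties of $X_0$ are collected in Theorem \ref{X0}.

Section \ref{actionsn} studies the action of a maximal torus of $\PGL_2(\Cx)$, and proves the main theorem and its corollaries.

\subsection*{Notation}

We write $\HH^{p,q}(X):=\HH^q(X,\Omega^p_X)$, with dimension $h^{p,q}(X)$. The tangent and canonical bundles of $X$ are $T_X$ and $K_X$, and $N_D$ is the normal bundle of a submanifold $D$. The upper half plane is $\fh$, and $\bH$ denotes the quaternions.

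\tableofcontents

\section{The $\pd\bpd$-lemma}\label{ddbarsn}

\subsection{Hodge numbers and blow-ups}

\begin{definition}
A compact complex manifold is a \emph{$\pd\bpd$-manifold} if its complex-valued smooth forms satisfy
\[
\ker\pd\cap\ker\bpd\cap(\im\pd+\im\bpd)=\im\pd\bpd.
\]
\end{definition}

By \cite[\S 5]{DGMS}, this holds if and only if the Fr\"olicher spectral sequence degenerates at $E_1$ and the Hodge filtration defines a pure Hodge structure of weight $n$ on each $\HH^n(X,\Cx)$. In particular, the odd Betti numbers of a $\pd\bpd$-manifold are even.

\begin{lemma}\label{diagonal}
A compact complex manifold $X$ with $h^{p,q}(X)=0$ for all $p\ne q$ is a $\pd\bpd$-manifold, and has no odd rational cohomology.
\end{lemma}
\begin{proof}
The $E_1$ page of the Fr\"olicher spectral sequence lies in even total degrees, so it degenerates and the odd cohomology vanishes. On $\HH^{2p}(X,\Cx)$, the subspace $F^p$ is everything and $F^{p+1}$ is zero. The same then holds for $\bar F$, giving a pure Hodge structure of type $(p,p)$.
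\end{proof}

The following is proved in \cite{RYY} and \cite{Ste1,Ste2}.

\begin{proposition}\label{blowup}
Let $\tilde X\to X$ be the blow-up of a compact complex manifold along a closed submanifold $C$ of codimension $2$. Then the pullback $\HH^{p,q}(X)\to\HH^{p,q}(\tilde X)$ is injective, and
\[
h^{p,q}(\tilde X)=h^{p,q}(X)+h^{p-1,q-1}(C).
\]
If $X$ and $C$ are $\pd\bpd$-manifolds, then so is $\tilde X$.
\end{proposition}

\begin{lemma}\label{quotient}
Let a finite group $G$ act holomorphically on a compact complex manifold $X$. Assume that every stabiliser is cyclic, generated in suitable local co-ordinates by $(z_1,z_2,\ldots,z_n)\mapsto(\zeta z_1,z_2,\ldots,z_n)$. Then $X/G$ is a complex manifold, and $\HH^{p,q}(X/G)\cong\HH^{p,q}(X)^G$.
\end{lemma}
\begin{proof}
If $\zeta$ has order $m$, then $(z_1^m,z_2,\ldots,z_n)$ are co-ordinates on the quotient. Expanding in power series shows that the invariant holomorphic forms are exactly the holomorphic forms in these co-ordinates. Thus $\Omega^p_{X/G}=(f_*\Omega^p_X)^G$, for $f$ the quotient map. Both $f_*$ and $(-)^G$ are exact, giving the result.
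\end{proof}

\subsection{Vector fields with relatively compact flow}

The next result is not needed for the construction, but it shows that part of the K\"ahler theory does survive. For compact complex tori acting on K\"ahler manifolds, it is due to Carrell \cite{Car}.

\begin{proposition}\label{bounded}
Let $V\ne0$ be a holomorphic vector field on a connected $\pd\bpd$-manifold $X$. If the closure $K$ of $\{\exp(tV):t\in\Cx\}$ in $\Aut(X)$ is compact, then there is a closed holomorphic $1$-form $\alpha$ with $\alpha(V)=1$.
\end{proposition}
\begin{proof}
Choose a $K$-invariant Hermitian metric. If $V$ vanished at $x$, then $\Cx$ would act holomorphically and unitarily on the tangent space at $x$, and hence trivially. An isometry is determined by its value and derivative at a point, so this would force $V=0$. Thus $V$ has no zeros, and the metric gives a $K$-invariant $(1,0)$-form $\beta$ with $\beta(V)=1$.

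Let $A$ be the double complex of $K$-invariant forms. It is a direct summand of the complex of all forms, so satisfies the $\pd\bpd$-lemma. Contraction $\iota$ with $V$ anticommutes with $\bpd$ because $V$ is holomorphic. On $A$ it also anticommutes with $\pd$, because the Lie derivative along $V$ vanishes there. Hence $\bpd+\iota$ is an odd derivation of $A$ of square zero. Since
\[
(\bpd+\iota)\bigl(\beta\wedge(1+\bpd\beta)^{-1}\bigr)=1,
\]
its cohomology vanishes.

Now the quasi-isomorphisms
\[
(A,\bpd)\longleftarrow(\ker\pd,\bpd)\longrightarrow(\HH_{\pd}(A),0)
\]
of \cite[\S 6]{DGMS} commute with $\iota$. Filtering by holomorphic degree, we see that they remain quasi-isomorphisms when $\iota$ is added to each differential. Thus $(\HH_{\pd}(A),\iota)$ is acyclic, so $1=\iota[\alpha]$ for some class $[\alpha]$ of type $(1,0)$. The $\pd\bpd$-lemma lets us choose a closed representative $\alpha$, as required.
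\end{proof}

In particular, no compact complex torus of positive dimension acts faithfully on a connected $\pd\bpd$-manifold with $b_1=0$. We will see that individual orbits can nevertheless be compact tori.

\section{Threefolds from triangle groups}\label{trianglesn}

Fix integers $m_1,m_2,m_3\ge 2$ with $\sum_i 1/m_i<1$. Identify $\PGL_2(\R)$ with the full isometry group of the hyperbolic plane, and let $W\subset\PGL_2(\R)$ be generated by the reflections in the sides of a triangle with angles $\pi/m_i$. Set $W^+:=W\cap\PSL_2(\R)$.

By Selberg's lemma, $W^+$ contains a torsion-free subgroup $\Gamma$ which is normal of finite index in $W$. We write
\[
G:=W/\Gamma,\qquad G^+:=W^+/\Gamma,\qquad \Sigma:=\Gamma\backslash\fh.
\]
Then $\Sigma$ is a compact Riemann surface, and $\Sigma\to\Sigma/G^+\cong\bP^1$ is branched over three points, with indices $m_i$. In particular,
\begin{equation}\label{genus0}
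\HH^1(\Sigma,\Cx)^{G^+}=0,\qquad \HH^0(\Sigma,K_{\Sigma})^{G^+}=0.
\end{equation}
Note that when $W$ acts on $\bP^1(\Cx)$ by M\"obius transformations, the elements outside $W^+$ interchange the two half planes.

\subsection{The twistor space}

\begin{definition}
Let $P:=\bP(\Mat_2(\Cx))\cong\bP^3$, with its commuting left and right actions of $\PGL_2(\Cx)$. Let $Q\subset P$ be the quadric of singular matrices, identified with $\bP^1\by\bP^1$ by $A\mapsto(\im A,\ker A)$. Thus the left action is on the first factor, and the right action on the second. Set
\[
U:=P-(\bP^1(\R)\by\bP^1).
\]
\end{definition}

The open set $U$ is preserved by the left action of $W$ and by the right action of $\PGL_2(\Cx)$.

\begin{lemma}\label{twistor}
The group $W$ acts properly discontinuously on $U$. The quotient $Z:=\Gamma\backslash U$ is a compact complex manifold, and is the twistor space of the conformally flat manifold $M:=\Sigma\by S^2$. The action of $G$ on $Z$ is induced by orientation-preserving isometries of $M$, and
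\[
\HH^1(M,\Cx)^G=\HH^2(M,\Cx)^G=0.
\]
\end{lemma}
\begin{proof}
Identify a row $(z_1,z_2)$ with the quaternion $z_1+jz_2$, so that $\Mat_2(\Cx)=\bH^2$ with complex scalars acting on the right. The twistor fibration of the round $4$-sphere (\cite{AHS}) is
\[
P\to\bH\cup\{\infty\},\qquad (h_1,h_2)\mapsto h_1h_2^{-1}.
\]
The preimage of $\R\cup\{\infty\}$ consists of the matrices whose rows satisfy a real linear relation, so is $\bP^1(\R)\by\bP^1$. Hence $U$ is the twistor space of $\bH-\R$. A real matrix acts on the base by $h\mapsto(ah+b)(ch+d)^{-1}$.

Write $h\in\bH-\R$ as $x+yu$, with $x\in \R$, $y>0$ and $u$ a unit imaginary quaternion. This identifies the metric $|dh|^2/y^2$ with the product of the hyperbolic and round metrics on $\fh\by S^2$. The action can be calculated inside the subfield $\R+\R u\cong\Cx$. An element of $W^+$ acts in the usual way on $\fh$, and trivially on $S^2$. Any other element $w\in W$ acts by $z\mapsto\overline{w(z)}$ on $\fh$, and by the antipodal map on $S^2$.

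This proves everything but the last assertion. For that, $\HH^1(M,\Cx)=\HH^1(\Sigma,\Cx)$ has no invariants by (\ref{genus0}). Elements of $G-G^+$ reverse the orientations of both factors, so act as $-1$ on $\HH^2(M,\Cx)=\HH^2(\Sigma,\Cx)\oplus\HH^2(S^2,\Cx)$.
\end{proof}

We need the following standard case of the Penrose transform (\cite{Hit}; see also \cite{ES}).

\begin{proposition}\label{penrose}
If $Z$ is the twistor space of a compact anti-self-dual $4$-manifold $M$, then
\[
\HH^1(Z,\sO_Z)\cong\HH^1(M,\Cx),\qquad \HH^2(Z,\sO_Z)\cong\HH^2_+(M,\Cx),\qquad \HH^3(Z,\sO_Z)=0,
\]
where $\HH^2_+\subset\HH^2$ is the space of self-dual harmonic forms. These isomorphisms are natural with respect to orientation-preserving isometries.
\end{proposition}

\subsection{Invariant Dolbeault cohomology}

\begin{definition}
Let $D\subset Z$ be the image of $Q\cap U$. This is a smooth divisor with two components $D^+$ and $D^-$, coming from the two half planes. We have $D^+=\Sigma\by\bP^1$, with $G^+$ acting on the first factor only, and $G-G^+$ interchanges the components.
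\end{definition}

\begin{lemma}\label{sequence}
There is a $G$-equivariant exact sequence
\[
0\to K_Z^{\oplus3}\to\Omega^2_Z\to\sN^{\oplus2}\to0,
\]
in which $G$ acts on each summand separately, and $\sN$ is a line bundle on $D$. There are $G^+$-equivariant isomorphisms
\[
\sN|_{D^+}\cong K_{\Sigma}\boxtimes\sO(-3),\qquad N_{D^+}\cong T_{\Sigma}\boxtimes\sO(2).
\]
\end{lemma}
\begin{proof}
We work on $P$, equivariantly for the left action of $\SL_2(\Cx)$. As this group has no non-trivial characters, line bundles on $P$ and on $Q$ have unique linearisations.

The tautological matrix gives an injective map $A\co\sO_P^{\oplus2}\to\Cx^2\ten\sO_P(1)$, where the group acts on each summand of the source separately. Since $A$ has rank at least $1$ everywhere, its cokernel $\sM$ is a line bundle on $Q$, namely
\[
\sM=(\Cx^2/\im A)\ten\sO_P(1)|_Q\cong\sO_Q(2,1).
\]
Taking one copy of this map for each column gives an exact sequence
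\[
0\to\mathfrak{gl}_2\ten\sO_P\xrightarrow{\ \xi\mapsto A\xi\ }\Mat_2(\Cx)\ten\sO_P(1)\to\sM^{\oplus2}\to0,
\]
with trivial action on $\mathfrak{gl}_2$. The identity matrix maps to the Euler section. Dividing the first two terms by it, we obtain
\[
0\to\sO_P^{\oplus3}\to T_P\to\sM^{\oplus2}\to0.
\]
Now tensor with $K_P\cong\sO_P(-4)$, and use $T_P\ten K_P\cong\Omega^2_P$. The last term becomes two copies of
\[
\sO_Q(-2,-3)\cong K_{\bP^1}\boxtimes\sO(-3).
\]
Likewise, $N_Q\cong\sO_Q(2,2)\cong T_{\bP^1}\boxtimes\sO(2)$.

The centre of $\SL_2(\Cx)$ acts trivially on the resulting sequence and on $N_Q$. These are therefore equivariant for $\PGL_2(\Cx)$, and hence for $W$. Restricting to $U$ and descending to $Z$ completes the proof.
\end{proof}

\begin{proposition}\label{invariants}
For all $p\ne q$, we have $\HH^{p,q}(Z)^G=0$.
\end{proposition}
\begin{proof}
Every point of $U$ lies on a projective line contained in $U$, namely its twistor fibre. On such a line, $T_P$ restricts to $\sO(2)\oplus\sO(1)^{\oplus2}$, so $\Omega_P^p$ has no sections for $p>0$. Thus $\HH^{p,0}(Z)=0$ for $p>0$. Lemma \ref{twistor} and Proposition \ref{penrose} give $\HH^{0,q}(Z)^G=0$ for $q>0$.

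Serre duality is $G$-equivariant, so the cases with $p=3$ or $q=3$ follow. It also exchanges the two remaining cases $(2,1)$ and $(1,2)$. For the first of these, Lemma \ref{sequence} gives an exact sequence
\[
\bigl(\HH^1(Z,K_Z)^G\bigr)^{\oplus3}\to\HH^{2,1}(Z)^G\to\bigl(\HH^1(D,\sN)^G\bigr)^{\oplus2}.
\]
We have just seen that the left-hand term is zero. Since $G$ interchanges the components of $D$, and $\sO(-3)$ has no sections, the K\"unneth formula gives
\[
\HH^1(D,\sN)^G\cong\HH^1(D^+,\sN)^{G^+}\cong\HH^0(\Sigma,K_{\Sigma})^{G^+}\ten\HH^1(\bP^1,\sO(-3)).
\]
This vanishes by (\ref{genus0}), as required.
\end{proof}

\begin{remark}
The reflections in $W$ are essential here. The group $G^+$ acts trivially on the line $\HH^{0,2}(Z)\cong\HH^2_+(M,\Cx)$, whereas $\HH^{2,0}(Z)=0$, so Hodge symmetry fails for $Z/G^+$.
\end{remark}

\subsection{Resolution and contraction}

\begin{lemma}\label{stabilisers}
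The set $R\subset Z$ of points with non-trivial stabiliser in $G$ is a finite disjoint union of lines $\{\mathrm{pt}\}\by\bP^1\subset D$, forming three $G$-orbits. The stabiliser of a line in the $i$th orbit is cyclic of order $m_i$. It fixes the line pointwise, and acts faithfully by scalars on its normal bundle in $Z$.
\end{lemma}
\begin{proof}
An element $w\ne1$ of $W$ fixes $[A]\in U$ if and only if $\im A$ is an eigenline of $w$. This means that $[A]\in Q$, and that $\im A$ is a non-real fixed point of $w$. The non-real fixed points are the elliptic points of $W^+$ in the two half planes. They form three $W$-orbits, with cyclic stabilisers of orders $m_i$.

Given such a point, change basis so that it is the first co-ordinate line, and its stabiliser is generated by $\mathrm{diag}(1,\zeta)$, for $\zeta$ a primitive $m_i$th root of unity. Writing $r_1,r_2$ for the rows of $A$, the line is then $\{r_2=0\}$, and the action is $[r_1:r_2]\mapsto[r_1:\zeta r_2]$.
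\end{proof}

\begin{definition}
Let $\tilde Z$ be the blow-up of $Z$ along $R$, and set $Y:=\tilde Z/G$. Write $\tilde D^{\pm}\subset\tilde Z$ for the strict transforms of $D^{\pm}$, and $D_Y\subset Y$ for their common image.
\end{definition}

The right action of $\PGL_2(\Cx)$ commutes with $G$ and preserves $R$, so it passes to $\tilde Z$ and to $Y$.

\begin{lemma}\label{Y}
The space $Y$ is a compact complex manifold, with $h^{p,q}(Y)=0$ for $p\ne q$. The complement of $D_Y$ consists of four $\PGL_2(\Cx)$-orbits: the open orbit $W\backslash\PGL_2(\Cx)$, and three copies of the complement of the diagonal in $\bP^1\by\bP^1$.
\end{lemma}
\begin{proof}
By Lemma \ref{stabilisers}, the stabiliser of a line in $R$ fixes the corresponding exceptional divisor pointwise, and $G$ acts freely elsewhere. Lemma \ref{quotient} therefore applies to $\tilde Z$. The components of $R$ are rational curves, so Proposition \ref{blowup} shows that pullback gives an isomorphism $\HH^{p,q}(Z)\cong\HH^{p,q}(\tilde Z)$ for $p\ne q$. Pullback is $G$-equivariant, so for $p\ne q$ we have
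\[
\HH^{p,q}(Y)\cong\HH^{p,q}(\tilde Z)^G\cong\HH^{p,q}(Z)^G=0,
\]
by Proposition \ref{invariants}.

The open orbit is the image of $P-Q$. In the co-ordinates of the previous proof, the exceptional divisor over a line consists of the pairs $([r_1],[r_2])\in\bP^1\by\bP^1$, with $\PGL_2(\Cx)$ acting diagonally. The strict transform of $Q$ meets it where the rows are proportional, that is, along the diagonal. There are three $G$-orbits of these divisors, and each divisor maps isomorphically to its image in $Y$.
\end{proof}

The next lemma is the reason for using a triangle rather than any other polygon.

\begin{lemma}\label{minusone}
The divisor $D_Y$ is smooth, and isomorphic to $(\Sigma/G^+)\by\bP^1$ with $\PGL_2(\Cx)$ acting on the second factor. Its normal bundle has degree $-1$ on the rational curves $(\Sigma/G^+)\by\{\mathrm{pt}\}$.
\end{lemma}
\begin{proof}
Since $R\cap D^+$ is a divisor in $D^+$, we have $\tilde D^+\cong D^+$, with
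\[
N_{\tilde D^+}\cong N_{D^+}(-R\cap D^+).
\]
Moreover, $\tilde D^+$ is transverse to the exceptional divisors. Hence $D_Y=\tilde D^+/G^+$ is as described, and $N_{D_Y}$ pulls back to $N_{\tilde D^+}$.

Write $d:=|G^+|$. By Lemma \ref{sequence} and the Riemann--Hurwitz formula, the degree of $N_{D^+}$ on $\Sigma\by\{\mathrm{pt}\}$ is
\[
\deg T_{\Sigma}=d\Bigl(2-\sum_{i=1}^3\Bigl(1-\frac1{m_i}\Bigr)\Bigr)=-d+\sum_{i=1}^3\frac d{m_i}.
\]
This curve meets $R$ in $\sum_i d/m_i$ points, so $N_{\tilde D^+}$ has degree $-d$ on it. Dividing by the degree $d$ of $\Sigma\to\Sigma/G^+$ gives $-1$.
\end{proof}

\begin{theorem}\label{X0}
There is a connected $\pd\bpd$-threefold $X_0$, bimeromorphic to $Z/G$, with $h^{p,q}(X_0)=0$ for all $p\ne q$. It carries a holomorphic action of $\PGL_2(\Cx)$ with exactly five orbits: the open orbit $W\backslash\PGL_2(\Cx)$, three copies of the complement of the diagonal in $\bP^1\by\bP^1$, and one copy of $\bP^1$.
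\end{theorem}
\begin{proof}
We use the contraction theorem of Fujiki and Nakano \cite{FN}. This concerns a smooth divisor in a complex manifold, which is a projective bundle over a manifold $B$ and whose normal bundle has degree $-1$ on the fibres. It states that the divisor is then the exceptional divisor of the blow-up of a complex manifold along $B$.

By Lemma \ref{minusone}, this applies to the second projection $D_Y\to\bP^1$. Thus $Y$ is the blow-up of a compact complex manifold $X_0$ along a curve $B\cong\bP^1$. The group $\PGL_2(\Cx)$ permutes the fibres of $Y\to X_0$, so its action descends to a continuous action on $X_0$, transitive on $B$. This action is holomorphic by the Riemann extension theorem.

Lemma \ref{Y} now gives the list of orbits. Combined with Proposition \ref{blowup}, it also gives $h^{p,q}(X_0)=0$ for $p\ne q$, and then Lemma \ref{diagonal} shows that $X_0$ is a $\pd\bpd$-manifold.
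\end{proof}

\section{Actions of $\Cx^{\by}$}\label{actionsn}

Let $T\cong\Cx^{\by}$ be the diagonal subgroup of $\PGL_2(\Cx)$.

\subsection{Fixed points and compact orbits}

\begin{lemma}\label{fixed}
The action of $T$ on $X_0$ has exactly eight fixed points, and $h^{1,1}(X_0)=h^{2,2}(X_0)=3$.
\end{lemma}
\begin{proof}
Stabilisers in the open orbit are discrete, so it contains no fixed points. There are two fixed points $0,\infty$ on $\bP^1$, and two fixed points $(0,\infty),(\infty,0)$ on each of the other three orbits.

The Euler characteristic of a compact manifold with a circle action equals that of the fixed locus, so $\chi(X_0)=8$. Since the only non-zero Hodge numbers are the $h^{p,p}$, Serre duality gives $2+2h^{1,1}=8$.
\end{proof}

\begin{lemma}\label{elliptic}
Infinitely many $T$-orbits in $X_0$ are smooth elliptic curves.
\end{lemma}
\begin{proof}
Sending $g$ to $(g\cdot0,g\cdot\infty)$ identifies the $T$-orbits in $W\backslash\PGL_2(\Cx)$ with the $W$-orbits of ordered pairs of distinct points in $\bP^1(\Cx)$. The orbit of $Wg$ is $T/(T\cap g^{-1}Wg)$.

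Suppose that the pair consists of the fixed points of a hyperbolic element of $\Gamma$. Then $T\cap g^{-1}Wg$ is a discrete subgroup of $\Cx^{\by}$ containing a real number greater than $1$. The orbit is therefore an elliptic curve, embedded because it is compact. The surface $\Sigma$ has infinitely many primitive closed geodesics, so such pairs form infinitely many $\Gamma$-orbits, and hence infinitely many $W$-orbits.
\end{proof}

\subsection{The theorems of Frankel and Carrell--Lieberman}

\begin{definition}
Choose distinct orbits $C_1,C_2,\ldots$ as in Lemma \ref{elliptic}, and let $X_k$ be the blow-up of $X_0$ along $C_1\sqcup\ldots\sqcup C_k$.
\end{definition}

\begin{theorem}\label{main}
For every $k\ge0$, the compact complex threefold $X_k$ satisfies the $\pd\bpd$-lemma, and carries a holomorphic action of $\Cx^{\by}$ with exactly eight fixed points. Its Hodge numbers are
\[
h^{0,0}=h^{3,3}=1,\qquad h^{1,1}=h^{2,2}=3+k,\qquad h^{2,1}=h^{1,2}=k,
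\]
with all others zero.

In particular, for $k>0$ the conclusions of Frankel's theorem and of the Carrell--Lieberman theorem both fail for $X_k$.
\end{theorem}
\begin{proof}
Elliptic curves are $\pd\bpd$-manifolds. The $\pd\bpd$-lemma and the Hodge numbers thus follow from Proposition \ref{blowup}, Theorem \ref{X0} and Lemma \ref{fixed}.

The centre of the blow-up is $T$-invariant, so the action lifts. Any fixed point of $X_k$ lies over a fixed point of $X_0$, and the centre contains none of these. Hence there are still exactly eight fixed points. They are also the fixed points of the circle in $T$, and the zeros of the holomorphic vector field $V$ generating the action.

Frankel's equality would give a total Betti number of $8$, whereas it is $8+4k$. The Carrell--Lieberman theorem would give $h^{2,1}=0$.
\end{proof}

\begin{corollary}\label{alldim}
There is an $n$-dimensional connected $\pd\bpd$-manifold with $h^{p,q}\ne0$ for some $p\ne q$, carrying a holomorphic vector field with finite non-empty zero set, if and only if $n\ge3$. Among such manifolds, the values of $|p-q|$ for which $h^{p,q}\ne0$ are unbounded.
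\end{corollary}
\begin{proof}
Compact curves are K\"ahler, as are compact surfaces with even $b_1$ (see \cite{Buc}), so \cite{CL} excludes $n\le2$. For $n\ge3$, take $X_1\by\bP^{n-3}$, with $\Cx^{\by}$ acting on the second factor with distinct weights. For the last statement, the diagonal action on $(X_1)^m$ has $8^m$ fixed points, while $h^{2m,m}\ne0$ by the K\"unneth formula.
\end{proof}

\begin{remark}
The proof in \cite{CL} shows that the spectral sequence of the complex $(\Omega^{\bullet},\iota_V)$ degenerates at $E_1$. On $X_k$, the first differential is already non-zero. Let $E_j$ be the exceptional divisor over $C_j$, and let $\eta_j$ be the pullback to $E_j$ of the holomorphic $1$-form on $C_j$ taking the value $1$ on $V$. The current $\eta_j\wedge[E_j]$ is $\bpd$-closed of type $(2,1)$, and its contraction with $V$ is $\pm[E_j]$. The classes $[E_j]$ are linearly independent, so $\iota_V\co\HH^{2,1}(X_k)\to\HH^{1,1}(X_k)$ is injective.
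\end{remark}

\subsection{Fibre bundles and meromorphic functions}

Consider a holomorphic fibre bundle with connected structure group, whose base and fibre are compact K\"ahler. By Blanchard's theorem \cite{Bla}, if the fibre has $b_1=0$ then the total space is K\"ahler and the Leray spectral sequence degenerates. The corresponding statement for $\pd\bpd$-manifolds is false.

\begin{corollary}\label{bundle}
There is a holomorphic fibre bundle over $\bP^1$, with structure group $\Cx^{\by}$ and fibre a $\pd\bpd$-threefold with $b_1=0$, whose total space has $b_3=1$. The total space is not a $\pd\bpd$-manifold, and the rational Leray spectral sequence does not degenerate at $E_2$.
\end{corollary}
\begin{proof}
For a $T$-manifold $F$, write $F'\to\bP^1$ for the bundle with fibre $F$ associated to $\Cx^2-\{0\}\to\bP^1$. Neither $X_0$ nor $\bP^1$ has odd rational cohomology, so the same is true of $X_0'$.

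We have $C_1=T/H$ for a discrete cocompact subgroup $H$. Thus $C_1'=(\Cx^2-\{0\})/H$ is a Hopf surface, with $b_1=1$. Now $X_1'$ is the blow-up of $X_0'$ along $C_1'$, which has codimension $2$, so
\[
b_3(X_1')=b_3(X_0')+b_1(C_1')=1.
\]
This is odd, so $X_1'$ is not a $\pd\bpd$-manifold. Degeneration would give $b_3(X_1')=b_3(X_1)+b_1(X_1)=2$.
\end{proof}

A compact connected K\"ahler manifold carrying a holomorphic vector field with finite non-empty zero set has $h^{2,0}=0$ by \cite{CL}, and so is projective. Our examples are far from algebraic.

\begin{proposition}
Every meromorphic function on $X_k$ is constant.
\end{proposition}
\begin{proof}
Such a function gives a $W$-invariant meromorphic function on $U$. A meromorphic function on a connected neighbourhood of a line in $\bP^3$ is the restriction of a rational function (\cite{Bar}). Since $W$ is Zariski-dense in $\PGL_2(\Cx)$, this rational function is invariant under the left action of the whole group. That action has a dense orbit, so the function is constant.
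\end{proof}

\begin{remark}
Two related questions are not settled here. First, our examples are not simply connected: $\tilde Z/G^+\to Y$ is a connected \'etale double cover by Lemma \ref{stabilisers}, and blow-ups do not change the fundamental group. We do not know whether Theorem \ref{main} has a simply connected analogue. Secondly, on a compact K\"ahler manifold every nowhere vanishing holomorphic vector field is detected by a holomorphic $1$-form (\cite{CL}). For $\pd\bpd$-manifolds, Proposition \ref{bounded} proves this only when the flow is relatively compact.
\end{remark}

\begin{thebibliography}{DGMS}

\bibitem[AHS]{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer. Self-duality in four-dimensional Riemannian geometry. \emph{Proc. Roy. Soc. London Ser. A}, 362:425--461, 1978.

\bibitem[ASTT]{ASTT} D.~Angella, T.~Suwa, N.~Tardini and A.~Tomassini. Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms. \emph{Complex Manifolds}, 7:194--214, 2020.

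\bibitem[Bar]{Bar} W.~Barth. Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven R\"aumen. \emph{Invent. Math.}, 5:42--62, 1968.

\bibitem[Bla]{Bla} A.~Blanchard. Sur les vari\'et\'es analytiques complexes. \emph{Ann. Sci. \'Ecole Norm. Sup. (3)}, 73:157--202, 1956.

\bibitem[Buc]{Buc} N.~Buchdahl. On compact K\"ahler surfaces. \emph{Ann. Inst. Fourier}, 49:287--302, 1999.

\bibitem[Car]{Car} J.~B. Carrell. Holomorphically injective complex toral actions. In \emph{Proceedings of the Second Conference on Compact Transformation Groups, Part II}, Lecture Notes in Math. 299. Springer, 1972.

\bibitem[CL]{CL} J.~B. Carrell and D.~I. Lieberman. Holomorphic vector fields and Kaehler manifolds. \emph{Invent. Math.}, 21:303--309, 1973.

\bibitem[CS]{CS} J.~B. Carrell and A.~J. Sommese. Some topological aspects of $\Cx^*$ actions on compact Kaehler manifolds. \emph{Comment. Math. Helv.}, 54:567--582, 1979.

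\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan. Real homotopy theory of K\"ahler manifolds. \emph{Invent. Math.}, 29:245--274, 1975.

\bibitem[ES]{ES} M.~G. Eastwood and M.~A. Singer. The Fr\"ohlicher spectral sequence on a twistor space. \emph{J. Differential Geom.}, 38:653--669, 1993.

\bibitem[FN]{FN} A.~Fujiki and S.~Nakano. Supplement to ``On the inverse of monoidal transformation''. \emph{Publ. Res. Inst. Math. Sci.}, 7:637--644, 1971/72.

\bibitem[Fra]{Fra} T.~Frankel. Fixed points and torsion on K\"ahler manifolds. \emph{Ann. of Math. (2)}, 70:1--8, 1959.

\bibitem[Fuj1]{Fuj1} A.~Fujiki. On automorphism groups of compact K\"ahler manifolds. \emph{Invent. Math.}, 44:225--258, 1978.

\bibitem[Fuj2]{Fuj2} A.~Fujiki. Fixed points of the actions on compact K\"ahler manifolds. \emph{Publ. Res. Inst. Math. Sci.}, 15:797--826, 1979.

\bibitem[Gui]{Gui} A.~Guillot. Sur les \'equations d'Halphen et les actions de $\SL_2(\Cx)$. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 105:221--294, 2007.

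\bibitem[Hit]{Hit} N.~J. Hitchin. Linear field equations on self-dual spaces. \emph{Proc. Roy. Soc. London Ser. A}, 370:173--191, 1980.

\bibitem[HZ]{HZ} T.~Hu and R.~Zhang. A numerically flat rank-two bundle without a holomorphic connection on a $\pd\bpd$-threefold. arXiv:2609.08757, 2026.

\bibitem[LR]{LR} W.~Liu and S.~Rao. Bimeromorphic invariance of $\pd\bpd$-property and blow-up formulae I: counterexamples and derived category approach. arXiv:2609.23469, 2026.

\bibitem[RYY]{RYY} S.~Rao, S.~Yang and X.~Yang. Dolbeault cohomologies of blowing up complex manifolds. \emph{J. Math. Pures Appl.}, 130:68--92, 2019.

\bibitem[Ste1]{Ste1} J.~Stelzig. The double complex of a blow-up. \emph{Int. Math. Res. Not.}, 2021(14):10731--10744, 2021.

\bibitem[Ste2]{Ste2} J.~Stelzig. On the structure of double complexes. \emph{J. Lond. Math. Soc. (2)}, 104:956--988, 2021.

\bibitem[Tol]{Tol} S.~Tolman. Non-Hamiltonian actions with isolated fixed points. \emph{Invent. Math.}, 210:877--910, 2017.

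\end{thebibliography}

\end{document}
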